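\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,braket,cite}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\lp}{\ell_{\rm p}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\gn}{G_{\rm N}}
\newcommand{\Rh}{R_{\rm H}}
\newcommand{\Rs}{R_{\rm s}}
\newcommand{\ls}{\lambda_{\rm s}}
\newcommand{\lh}{\lambda_{\rm H}}
\newcommand{\rs}{r'_{\rm s}}
\newcommand{\vs}{v_{\rm s}}
\newcommand{\vh}{v_{\rm H}}
\newcommand{\A}{\mathcal A}
\newcommand{\Si}{S_{\rm I}}
\newcommand{\Sm}{S_{\rm mix}}
\newcommand{\St}{S_{\rm th}}
\newcommand{\Sbh}{S_{\rm BH}}

\title{\bf Information and thermodynamic entropy of self-gravitating coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider coherent states of a massless scalar field which generate spherical compact objects and black holes through the full Einstein equations.
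The field is quantised in dressing time on an outgoing light cone, with no cut-off and no expansion in the Newton constant.
We prove that the relative entropy of every such state obeys the Bekenstein bound, that equality holds precisely for black holes, and that the bound is sharp at every compactness.
We then determine the thermodynamic entropy, defined as the largest entropy of a mixture of these states with given mass and size.
It is exactly the Bekenstein-Hawking entropy for black holes.
At any other fixed compactness, it exceeds the entropy of the black hole of equal mass at most by a logarithm, and therefore stays below the Bekenstein bound for large masses.
\end{abstract}

\section{Introduction}
\label{S:intro}

Black hole thermodynamics provides two benchmarks for any quantum description of compact objects.
A black hole of mass $M$ and radius $\Rh=2\,\gn\,M$ should carry the entropy $\Sbh=\pi\,\Rh^2/\lp^2$~\cite{Bek73,Hawking}, and the entropy of any object of radius $\Rs$ should not exceed $2\,\pi\,\Rs\,M/\hbar$~\cite{Bek81}.\footnote{We set $c=k_{\rm B}=1$ and $\lp^2=\hbar\,\gn$.}
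The two expressions coincide at $\Rs=\Rh$, where gravity is strong, and one would like to obtain both from the same family of quantum states.
\par
Coherent states of a massless scalar field were proposed as quantum Schwarzschild geometries in Ref.~\cite{Casadio}, by identifying the mean field with the Newtonian potential.
Casadio, da~Rocha, Giusti and Meert~\cite{CRGM} added thermal modes to those states and found, at leading order, a thermodynamic entropy equal to $\Sbh$ for black holes and to $2\,\pi\,\Rs\,M/\hbar$ in general.
Their calculation takes the temperature as an input and selects the ultraviolet cut-off so as to return the black hole mass.
They also assigned a configurational entropy to the pure states, which depends on an infrared cut-off and on a reference length.
A later estimate of the number of microstates gave an entropy proportional to $\Sbh$~\cite{Feng}, and recent versions of the model still contain a regulator~\cite{Navarro,CGR}.
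\par
A measure of information that needs no regulator is the relative entropy~\cite{Araki}.
It underlies the Bekenstein bounds proved in flat spacetime~\cite{Casini,LongoB,HLM} and the covariant bound proved for weak gravity~\cite{BCFM}.
For coherent perturbations of a black hole, it has been related to the change of the horizon area at the lowest order in the backreaction~\cite{HI,DAngelo,Mondal}.
Beyond perturbation theory, the Raychaudhuri constraint becomes linear in the dressing time of Refs.~\cite{CFL,FK}, and the boost charge is then expressed by the area.
An area law based on the exact boost generator was also obtained in a recent quantisation of vacuum gravity on null cones~\cite{Chandra}.
To our knowledge, these results have not led to a sharp bound in terms of the mass and radius of a strongly gravitating object, or to the entropy of all the states with given mass and radius.
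\par
Here we shall obtain both in spherical symmetry.
We keep the Fock space and the coherent states of Ref.~\cite{CRGM}, but let the Einstein equations determine the geometry from the field, which is quantised in dressing time.
The information entropy $\Si$ of a single state will be its relative entropy with respect to the Fock vacuum.
For arbitrary profile and amplitude, and every $\Rs\ge\Rh>0$, we shall prove that
\be
\Si\le\frac{2\,\pi\,\Rs\,M}{\hbar}
\ ,
\label{main1}
\ee
with equality if and only if $\Rs=\Rh$.
The right hand side is the supremum of $\Si$ for every $M$ and $\Rs$.
The equality for black holes follows directly from the known results recalled above.
What is new is the inequality, together with its strictness and sharpness for $\Rs>\Rh$.
\par
The thermodynamic entropy $\St(M,R)$ will be the largest vacuum-subtracted entropy of a mixture of coherent states of mass $M$ contained within the radius $R$.
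We shall find $\St(M,\Rh)=\Sbh$ and, for $R>\Rh$ and $R\ge\lp$,
\be
\Sbh
\le
\St(M,R)
\le
\Sbh+\frac{R}{\Rh}\left[\ln\left(\frac{R}{\lp}\right)+5\right]
\ .
\label{main2}
\ee
The area law of Ref.~\cite{CRGM} thus becomes an exact count with no adjustable parameter.
For other compact objects, the saturation of the Bekenstein bound found there holds for the supremum of the information entropy, but not for the thermodynamic entropy.

\section{Coherent compact objects and black holes}
\label{S:main}

We first construct the states and the geometries they generate.
We then study the information entropy of a single state, and use it to determine the thermodynamic entropy.

\subsection{Quantum geometry on the light cone}
\label{S:cone}

It is useful to see why the relation between field and geometry has to be changed.
In Ref.~\cite{CRGM}, a source with mass function $m(r)$ would be represented by the mean field $\Phi=\sqrt{\gn}\,m/r$ in flat space, and the leading entropy is $\beta\,E/2$, where $E$ is the energy of the coherent state and $\beta=2\,\pi\,\Rs^2/\lp^2\,M$.
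If $m(0)=0$ and $m=M$ for $r\ge\Rs$, one has
\be
E=2\,\pi\,\gn\int_0^{\Rs}\left(\frac{\dd m}{\dd r}\right)^2\dd r
\ge
\frac{2\,\pi\,\gn\,M^2}{\Rs}
\ .
\ee
Hence $\beta\,E/2$ is at least $\pi$ times the Bekenstein value for an exactly Schwarzschild exterior, and it is unbounded at fixed $M$ and $\Rs$.
The coefficient found in Ref.~\cite{CRGM} is therefore a property of the cut-off.
\par
We instead take $\Phi$ to be a canonically normalised massless field, minimally coupled to Einstein gravity.
Consider an outgoing light cone with vertex at the regular centre, and let $\lambda$ be an affine parameter which vanishes at the vertex.
With $\varphi=\sqrt{4\,\pi\,\gn}\,\Phi$, the Einstein equations for the areal radius $r(\lambda)$ and the Misner-Sharp mass $m(\lambda)$ read~\cite{Crespo}
\be
r''=-r\,\varphi'^2
\ ,
\qquad
2\,\gn\,m=r-\lambda\,r'
\ ,
\label{einstein}
\ee
where primes denote $\dd/\dd\lambda$, $r(0)=0$ and $r'(0)>0$.
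In particular, $r$ is concave and $m$ is non-decreasing.
\par
We take $\varphi$ smooth and compactly supported in $0<\lambda<\infty$, and require $r'\ge0$, so that the cone contains no trapped spheres.
The support ends at $\lambda=\ls$, which defines the radius $\Rs=r(\ls)$ and the mass $M=m(\ls)$ of the object.
The data are completed by a Schwarzschild exterior of ADM mass $M$, and Eq.~\eqref{einstein} gives
\be
\Rs-\Rh=\ls\,\rs
\ ,
\qquad
\rs\equiv r'(\ls)
\ .
\label{surface}
\ee
If $\rs>0$, the cone reaches infinity and we speak of a compact object.
If $\rs=0$, the cone continues as the Schwarzschild horizon and we have a black hole.
\par
The dressing time~\cite{CFL}, in the form adapted to the field $\chi=\sqrt{4\,\pi}\,r\,\Phi$ in Ref.~\cite{FK}, is here given by
\be
v(\lambda)=C\int_0^\lambda r\,e^{\varphi^2-U}\,\dd\tilde\lambda
\ ,
\qquad
U(\lambda)=\int_\lambda^\infty\varphi^2\,\frac{r'}{r}\,\dd\tilde\lambda
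\ ,
\label{dress}
\ee
with a constant $C>0$.
For the area $\A=4\,\pi\,r^2$, Eq.~\eqref{einstein} implies
\be
\A''+8\,\pi\,\gn\,\chi'^2
=
\A'\left[\frac{r'}{r}\left(1+\varphi^2\right)+\left(\varphi^2\right)'\right]
=
\A'\,\frac{v''}{v'}
\ .
\ee
Denoting $\dd/\dd v$ by a dot, we thus have the exact linear equation
\be
\ddot\A=-8\,\pi\,\gn\,\dot\chi^2
\ .
\label{linear}
\ee
For $v\ge\vs\equiv v(\ls)$, the slope $\dot\A$ equals $b=8\,\pi\,\rs/C$.
Black holes have $b=0$, and for compact objects we set $C=8\,\pi\,\rs$, so that $b=1$.
Therefore
\be
\A(v)=b\,v+8\,\pi\,\gn\int_0^\infty\min(v,\tilde v)\,\dot\chi^2(\tilde v)\,\dd\tilde v
\ .
\label{area}
\ee
Conversely, any non-zero smooth $\chi$ with compact support in $v>0$ defines one solution for each value of $b$.
Indeed, Eq.~\eqref{area} yields $r$, hence $\varphi$ and $U$, and Eq.~\eqref{dress} yields $\lambda$.
We also note that the rescaling $r\to k\,r$ at fixed $\varphi(\lambda)$ maps solutions to solutions.
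For $b=1$, it multiplies $M$, $\Rs$ and $\chi$ by $k$, and $v$ by $k^2$.
\par
The field $\chi(v)$ is canonical~\cite{FK}, as we can check for our boundary conditions.
For $b=1$, the area is a good coordinate on the cone.
The gravitational part of the symplectic form of Ref.~\cite{CFL}, which is proportional to $\delta\A$, vanishes in this coordinate.
Up to an exact term, the symplectic potential is then
\be
\int\partial_\A\chi\,\left.\delta\chi\right|_\A\dd\A
=
\int\dot\chi\,\left.\delta\chi\right|_v\dd v
+\frac{1}{8\,\pi\,\gn}\int\frac{\ddot\A}{\dot\A}\,\left.\delta\A\right|_v\dd v
\ .
\ee
Since $\delta\A=0$ at the vertex and $\dot\A=1$ outside the object, the last integral equals $-\delta\int(\dot\A\,\ln\dot\A-\dot\A+1)\,\dd v$ and can be dropped.
What remains is the symplectic potential of a free chiral field.
It is unchanged when $v$ is rescaled to give any other $b>0$, and we retain it in the limit $b\to0$.
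\par
We quantise this field in the Fock space whose vacuum has
\be
\bra{0}\partial_v\hat\chi(v)\,\partial_v\hat\chi(\tilde v)\ket{0}
=
-\frac{\hbar}{4\,\pi\,(v-\tilde v-i\,0)^2}
\ .
\label{vacuum}
\ee
This is the Fock space of spherical waves used in Ref.~\cite{CRGM}, since such waves in flat space have the form $\sqrt{4\,\pi}\,r\,\Phi=\chi(t+r)-\chi(t-r)$.
The observables on the cone are those localised in $v>0$.
For them, the vacuum is thermal at the temperature $\hbar/2\,\pi$ with respect to $s=\ln(v/\lp^2)$.
On a black hole horizon outside the source, $v$ is an affine parameter and Eq.~\eqref{vacuum} is the Hartle-Hawking correlator~\cite{KW}.
Thermal modes at the Hawking temperature are thus already present.
\par
To each profile $\chi$ we associate the coherent state $\ket{\chi}$ with mean field $\chi$.
The normal-ordered flux $\hat T=\,:\!(\partial_v\hat\chi)^2\!:$ has expectation value $\dot\chi^2$ in this state, so that Eq.~\eqref{area} is the exact mean area.
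The mass and radius of $\ket{\chi}$ are defined to be those of the solution with profile $\chi$.
This completes the definition of the model, and no approximation will be made below.

\subsection{Information entropy}
\label{S:info}

Let $S(\omega\|\sigma)$ denote the relative entropy~\cite{Araki} of two states restricted to the observables in $v>0$, and let $\omega_0$ be the vacuum.
The modular group of $\omega_0$ consists of the dilations of $v$.
If $\omega$ is obtained from $\omega_0$ by smooth displacements of the field and reparametrisations of $v$, all compactly supported in $v>0$, the corresponding unitary is localised in $v>0$ and one has~\cite{Longo,CGP,Hollands}
\be
S(\omega\|\omega_0)=\frac{2\,\pi}{\hbar}\int_0^\infty v\,\omega\big(\hat T(v)\big)\,\dd v
\ .
\label{modular}
\ee
We define $\Si$ as the relative entropy~\eqref{modular} of $\ket{\chi}$.
Unlike the configurational entropy, it involves no reference length or infrared cut-off, and it vanishes for the flat geometry $\chi=0$.
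\par
By Eq.~\eqref{linear}, the contribution of the interval $(0,v)$ is the non-decreasing function
\be
S_<(v)
\equiv
\frac{2\,\pi}{\hbar}\int_0^v\tilde v\,\dot\chi^2\,\dd\tilde v
=
\frac{\A-v\,\dot\A}{4\,\lp^2}
\ ,
\label{partial}
\ee
which is the boost charge of Ref.~\cite{CFL}.
It follows that
\be
\Si=\frac{4\,\pi\,\Rs^2-b\,\vs}{4\,\lp^2}
\ .
\label{SI}
\ee
For $b=0$ we have $\Rs=\Rh$, so that $\Si=\Sbh$ however the black hole is formed.

\subsubsection{Bekenstein bound}

For $b=1$, we need a lower bound on $\vs$.
The exponent in Eq.~\eqref{dress} has no definite sign and need not be small, but its net effect is controlled by the concavity of $r$.
Let $0\le\lambda_1<\lambda_2$.
Since $r'$ is non-increasing,
\be
r'(\lambda)\int_{\lambda_1}^\lambda r\,\dd\tilde\lambda
\le
\int_{\lambda_1}^\lambda r\,r'\,\dd\tilde\lambda
\le
\frac{r^2(\lambda)}{2}
\ .
\ee
Exchanging the order of integration then gives
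\be
\int_{\lambda_1}^{\lambda_2}r\left[U-U(\lambda_2)\right]\dd\lambda
=
\int_{\lambda_1}^{\lambda_2}\varphi^2\,\frac{r'}{r}
\left(\int_{\lambda_1}^\lambda r\,\dd\tilde\lambda\right)\dd\lambda
\le
\frac12\int_{\lambda_1}^{\lambda_2}r\,\varphi^2\,\dd\lambda
\ .
\ee
We now factor $e^{-U(\lambda_2)}$ out of Eq.~\eqref{dress} and use $e^x\ge1+x$, which holds for all real $x$.
The result is
\be
v(\lambda_2)-v(\lambda_1)
\ge
8\,\pi\,\rs\,e^{-U(\lambda_2)}
\int_{\lambda_1}^{\lambda_2}r\left(1+\frac{\varphi^2}{2}\right)\dd\lambda
\ .
\label{key}
\ee
\par
Take $\lambda_1=0$ and $\lambda_2=\ls$, where $U$ vanishes.
Concavity gives $r\ge\Rs\,\lambda/\ls$, and $\varphi$ is not identically zero.
Using Eq.~\eqref{surface}, we obtain
\be
\vs>4\,\pi\,\rs\,\ls\,\Rs=4\,\pi\,\Rs\left(\Rs-\Rh\right)
\ ,
\ee
and Eq.~\eqref{SI} yields
\be
\Si<\frac{\pi\,\Rs\,\Rh}{\lp^2}=\frac{2\,\pi\,\Rs\,M}{\hbar}
\qquad
{\rm for}\quad\Rs>\Rh
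\ .
\label{bek}
\ee
Together with the case $b=0$, this proves Eq.~\eqref{main1} and shows that only black holes attain the equality.
\par
The argument is insensitive to the number of fields, since $\varphi^2$ and $\varphi'^2$ can be read as sums over components.
One can also add a potential $\mathcal V\ge0$ with $\mathcal V(0)=0$, and an electric charge, in the gauge where the vector potential vanishes along the generators.
The first of Eqs.~\eqref{einstein} is then unchanged, whereas the second becomes
\be
2\,\gn\,m
=
r-r'\int_0^\lambda\left(1-8\,\pi\,\gn\,r^2\,\mathcal V-\frac{\gn\,q^2}{r^2}\right)\dd\tilde\lambda
\ge
r-\lambda\,r'
\ ,
\ee
where $q$ is the enclosed charge.
Our estimate reads $\lp^2\,\Si\le\pi\,\Rs\,(\Rs-\ls\,\rs)$, and $m(\ls)=M-Q^2/2\,\Rs$ for a total charge $Q$.
Hence $\hbar\,\Si\le\pi\,(2\,\Rs\,M-Q^2)$, which is the bound of Ref.~\cite{Mayo}, again with equality only for $\rs=0$.
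From now on we return to a single massless field.

\subsubsection{Thin shells}

To show that Eq.~\eqref{bek} cannot be improved, let $f$ be a smooth function with support $[0,1]$ and $\int f'^2=1$.
For $0<a<1$ and $n>1$, take
\be
\varphi(\lambda)=\frac{a}{\sqrt n}\,f\big(1+n\,(\lambda-1)\big)
\ ,
\ee
with $r=\lambda$ in the flat interior.
Here $\ls=1$ and $1-1/n\le r\le1$ across the shell.
For $n\to\infty$, Eqs.~\eqref{einstein} give $\Rs\to1$, $\rs\to1-a^2$ and $\Rh\to a^2$, uniformly in $a$.
Both $\varphi$ and $U$ vanish uniformly in this limit, so that $\vs\to4\,\pi\,(1-a^2)$ and
\be
\frac{\hbar\,\Si}{2\,\pi\,\Rs\,M}
=
\frac{4\,\pi\,\Rs^2-\vs}{4\,\pi\,\Rs\,\Rh}
\to1
\ .
\ee
By continuity in $a$, we can adjust $a$ for each large $n$ so that $\Rh/\Rs$ takes any prescribed value in $(0,1)$.
A rescaling of $r$ then fixes $M$ without changing the above ratio.
The Bekenstein value is therefore the supremum of $\Si$ for every $M$ and $\Rs>\Rh$.

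\subsection{Thermodynamic entropy}
\label{S:thermo}

An observer who only knows the mass and the size of the object describes it by a mixture $\bar\omega=\sum_ip_i\,\omega_i$ of coherent states $\omega_i$.
Its entropy is measured by the Holevo quantity~\cite{Holevo}
\be
\Sm=\sum_ip_i\,S(\omega_i\|\bar\omega)
\ .
\ee
For density matrices, this is the von~Neumann entropy of $\bar\omega$ minus the average entropy of the $\omega_i$.
Each $\omega_i$ is related to the vacuum by a unitary on the cone, so $\Sm$ is the regulator-free form of the vacuum-subtracted entropy of the mixture.
We define the microcanonical entropy
\be
\St(M,R)=\sup\Sm
\ .
\ee
For $R=\Rh$, the supremum is over finite mixtures of black holes of mass $M$.
For $R>\Rh$, it is over finite mixtures of compact objects of mass $M$ with $\Rs\le R$.
\par
We shall use two standard facts~\cite{OP}.
By monotonicity of the relative entropy, the mutual information $I$ between the label $i$ and the outcome of any measurement cannot exceed $\Sm$.
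Moreover, Donald's identity gives $\sum_ip_i\,S(\omega_i\|\omega_0)=\Sm+S(\bar\omega\|\omega_0)$.
Thus
\be
I\le\Sm\le\sum_ip_i\,S(\omega_i\|\omega_0)
\ .
\label{holevo}
\ee
In particular, Eq.~\eqref{main1} implies
\be
\St(M,R)\le\frac{2\,\pi\,R\,M}{\hbar}
\ .
\label{bekth}
\ee

\subsubsection{Black holes}

For $R=\Rh$, the bound~\eqref{bekth} is reached by distributing the mass over many weak pulses.
The idea that $\Sbh$ counts the slow ways of making a black hole is due to Zurek and Thorne~\cite{ZT}, and the efficiency of weak signals is familiar from communication theory~\cite{Verdu} (see also Refs.~\cite{MMR,HW} for accelerated observers).
With $f$ as above, we take the $2^n$ equally likely profiles
\be
\chi_\epsilon(s)=a\sum_{j=1}^n\epsilon_j\,f_j(s)
\ ,
\qquad
f_j(s)=f\left(\frac{s-s_0}{L}-j\right)
\ ,
\qquad
\epsilon_j=\pm1
\ .
\label{train}
\ee
The pulses do not overlap, so that $\chi_\epsilon^2$ and $\dot\chi_\epsilon^2$ do not depend on the signs.
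All of these states therefore have exactly the same $r(\lambda)$ and $m(\lambda)$, and the same
\be
\Si=\frac{2\,\pi}{\hbar}\int(\partial_s\chi_\epsilon)^2\,\dd s=\frac{2\,\pi\,n\,a^2}{\hbar\,L}
\ .
\ee
\par
The observables $\hat Y_j=\int\partial_sf_j\,\partial_s\hat\chi\,\dd s$ commute and can be measured together.
In the state $\ket{\chi_\epsilon}$, the outcome $Y_j$ is Gaussian with mean $\epsilon_j\,a/L$.
Its variance follows from Eq.~\eqref{vacuum} and reads
\be
\Delta^2=\frac{\hbar}{8\,\pi}\int_{-\infty}^{\infty}k\,\coth(\pi\,k)
\left|\int\partial_sf_j\,e^{i\,k\,s}\,\dd s\right|^2\dd k
\ .
\ee
From $1\le x\,\coth x\le1+x^2/3$ and Parseval's identity, we find
\be
\frac{\hbar}{4\,\pi\,L}\le\Delta^2\le\frac{\hbar}{4\,\pi\,L}\left(1+\frac{c_f}{L^2}\right)
\ ,
\qquad
c_f=\frac{\pi^2}{3}\int f''^2
\ .
\ee
The signal-to-noise ratio $\gamma=a^2/(L\,\Delta)^2$ thus satisfies
\be
\frac{2\,\Si/n}{1+c_f/L^2}\le\gamma\le\frac{2\,\Si}{n}
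\ .
\ee
The mutual information between $\epsilon_j$ and $Y_j$ is
\be
I_j=\gamma-\big\langle\ln\cosh\left(\gamma+\sqrt\gamma\,Z\right)\big\rangle
\ge\frac{\gamma}{2}\,(1-\gamma)
\ ,
\ee
where the average is over a standard normal variable $Z$ and we used $\ln\cosh x\le x^2/2$.
\par
The noises on different pulses are correlated, but the signs are independent.
Subadditivity of the conditional Shannon entropy then gives $I\ge\sum_jI_j$.
For $n>2\,\Si$, Eq.~\eqref{holevo} yields
\be
\Sm\ge\Si\,\frac{1-2\,\Si/n}{1+c_f/L^2}
\ .
\label{lower}
\ee
For $b=0$, we choose $a$ so that the mass is $M$, that is $\Si=\Sbh$, and let $n$ and $L$ tend to infinity.
Comparing with Eq.~\eqref{bekth}, we conclude that
\be
\St(M,\Rh)=\frac{\pi\,\Rh^2}{\lp^2}=\Sbh
\ .
\label{BH}
\ee
The microcanonical temperature $(\dd\St/\dd M)^{-1}=\hbar/8\,\pi\,\gn\,M$ is then the Hawking temperature.

\subsubsection{Compact objects}

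The mixtures~\eqref{train} also give the lower bound in Eq.~\eqref{main2}.
Keep $n$, $L$ and $a$ fixed, with $\Si$ equal to the value of $\Sbh$ for the desired mass $M$, but now take $b=1$ and $s_0\to-\infty$.
Then $\vs\to0$, and Eq.~\eqref{SI} gives $\Rs\to2\,\gn\,M$.
By Eq.~\eqref{bek}, the gravitational radius of these states lies between $\lp^2\,\Si/\pi\,\Rs$ and $\Rs$, so it has the same limit.
A rescaling by a factor which tends to one makes the mass exactly $M$.
It preserves the form~\eqref{train} and eventually leaves $\Rs<R$.
Letting $n$ and $L$ grow in Eq.~\eqref{lower}, we find
\be
\St(M,R)\ge\Sbh
\ .
\label{lowerR}
\ee
\par
For the upper bound, we first relate the excess of $\Si$ over $\Sbh$ to the dressing time $\vh=v(\lh)$ at which $r(\lh)=\Rh$.
Eqs.~\eqref{einstein} give
\be
2\,\gn\,\frac{\dd m}{\dd r}=r\left(r-2\,\gn\,m\right)\left(\frac{\dd\varphi}{\dd r}\right)^2
\ .
\ee
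Since $0\le m\le M$, the integral of $r\,(r-\Rh)\,(\dd\varphi/\dd r)^2$ over $r>\Rh$ is at most $\Rh$.
The field vanishes at $\Rs$, and the Cauchy-Schwarz inequality yields
\be
\varphi^2(r)\le\Rh\int_r^\infty\frac{\dd\tilde r}{\tilde r\,(\tilde r-\Rh)}
=-\ln\left(1-\frac{\Rh}{r}\right)
\ee
for $r>\Rh$.
Consequently,
\be
U(\lh)\le-\int_0^1\ln(1-x)\,\frac{\dd x}{x}=\frac{\pi^2}{6}<\ln6
\ .
\ee
Eq.~\eqref{key} on $[0,\lh]$, together with $r\ge\Rh\,\lambda/\lh$, now gives
\be
\vh\ge\frac{2\,\pi}{3}\,\Rh\,\rs\,\lh
\ .
\label{vH}
\ee
On $[\lh,\ls]$, where $r'\ge\rs$ and $r\le\Rs$, the same inequality gives
\begin{align}
\vs-\vh
&\ge
8\,\pi\int_{\lh}^{\ls}r\,r'\,\dd\lambda-8\,\pi\int_{\lh}^{\ls}r\left(r'-\rs\right)\dd\lambda
\nonumber
\\
&\ge
4\,\pi\left(\Rs^2-\Rh^2\right)-8\,\pi\,\Rs\,\rs\,\lh
\ ,
\label{vsvH}
\end{align}
where we used Eq.~\eqref{surface} in the last step.
Let $K=12\,R/\Rh$.
Inserting Eqs.~\eqref{vH} and~\eqref{vsvH} into Eq.~\eqref{SI}, and using $\dot\A\ge1$ in Eq.~\eqref{partial}, we obtain
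\be
\Si\le\Sbh+(K-1)\,\frac{\vh}{4\,\lp^2}
\ ,
\qquad
S_<(\vh)\le\Sbh-\frac{\vh}{4\,\lp^2}
\ .
\label{trade}
\ee
Any excess of $\Si$ over $\Sbh$ thus requires a proportional deficit inside the gravitational radius.
\par
We next show that a bounded range of $s$ can be given a reduced weight in Eq.~\eqref{holevo}, at a cost which does not depend on the states.
For every smooth $w(s)$ with $0<w\le1$, and $w=1$ outside a bounded interval, we claim that
\be
\Sm\le\max_i\,\frac{2\,\pi}{\hbar}\int w\,(\partial_s\chi_i)^2\,\dd s
+\frac1{24}\int\frac{(1-w)^2+(\partial_sw)^2}{w}\,\dd s
\ .
\label{weighted}
\ee
To prove this, modify $w$ beyond the supports of $1-w$ and of all the $\chi_i$ by a smooth plateau $w=1+\eta$, whose length is chosen so that $\int(1/w-1)\,\dd s=0$.
This length is of order $1/\eta$, and the plateau adds a term of order $\eta$ to the last integral.
The equation $\dd\tau=\dd s/w$ now defines a compactly supported reparametrisation $v\mapsto y=\lp^2\,e^\tau$.
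It is implemented by a unitary on the cone, and applying it to all the $\omega_i$ leaves $\Sm$ unchanged.
The transformed states have mean flux
\be
(\partial_y\chi_i)^2-\frac{\hbar}{24\,\pi}\,\{v,y\}
\ ,
\ee
and the chain rule for the Schwarzian derivative gives
\be
y^2\,\{v,y\}=\frac12\left(1-w^2\right)+\partial_\tau(\partial_sw)-\frac12\,(\partial_sw)^2
\ .
\ee
By Eq.~\eqref{modular}, their relative entropies with respect to the vacuum are
\be
\frac{2\,\pi}{\hbar}\int w\,(\partial_s\chi_i)^2\,\dd s
+\frac1{24}\int\left[w^2-1+(\partial_sw)^2\right]\dd\tau
\ .
\ee
Since $\int(w-1)\,\dd\tau=0$, we can replace $w^2-1$ with $(1-w)^2$.
Eq.~\eqref{weighted} then follows from Eq.~\eqref{holevo} in the limit $\eta\to0$.
By smoothing corners, it also holds for continuous and piecewise smooth $w$.
\par
Finally, let $R\ge\lp$, $v_1=\lp^2/6$ and $v_2=4\,\pi\,R^2$.
All the profiles vanish for $v\ge v_2$, because $\Si\ge0$ in Eq.~\eqref{SI}.
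We choose $w=1/K$ for $v_1\le v\le v_2$, and let $\sqrt w$ return linearly to $1$ over two units of $s$ on each side.
Then $(\partial_sw)^2/w\le1$ and $(1-w)^2/w\le K-1$, so that the last term in Eq.~\eqref{weighted} is at most
\be
\frac{K}{24}\left[\ln\left(\frac{v_2}{v_1}\right)+4\right]
\ .
\ee
For each state, the first term is at most
\be
\left(1-\frac1K\right)S_<(v_1)+\frac{\Si}{K}
\ .
\label{first}
\ee
If $\vh\ge v_1$, we have $S_<(v_1)\le S_<(\vh)$.
The terms proportional to $\vh$ from Eq.~\eqref{trade} then cancel, and the expression~\eqref{first} does not exceed $\Sbh$.
If $\vh<v_1$, it does not exceed $\Si\le\Sbh+K/24$.
In both cases,
\be
\Sm
\le
\Sbh+\frac{K}{24}\left[\ln\left(\frac{24\,\pi\,R^2}{\lp^2}\right)+5\right]
\le
\Sbh+\frac{R}{\Rh}\left[\ln\left(\frac{R}{\lp}\right)+5\right]
\ ,
\ee
since $\ln(24\,\pi)<5$.
Together with Eq.~\eqref{lowerR}, this proves Eq.~\eqref{main2}.
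\par
For large $M$ at fixed $R/\Rh$, we thus have $\St=\Sbh+O(\ln\Sbh)$ and
\be
\frac{\hbar\,\St(M,R)}{2\,\pi\,R\,M}\to\frac{\Rh}{R}
\ .
\label{ratio}
\ee
The fraction of the Bekenstein bound that can be filled by mixing coherent states is precisely the compactness.

\section{Conclusions}
\label{S:conc}

Coherent states of spherical waves describe compact objects with an exactly Schwarzschild exterior once their geometry is obtained from the Einstein equations on a light cone.
Their entropies can then be computed without cut-offs, and the Hawking temperature does not have to be assumed.
\par
The information entropy of a single state obeys the Bekenstein bound~\eqref{main1}, with the full backreaction included and for any amplitude of the field.
All black holes attain the bound and no other object does, although thin shells approach it at every compactness.
The thermodynamic entropy~\eqref{BH} of a black hole is exactly one quarter of the horizon area in Planck units.
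For other objects it is given by the same function of the mass, up to the non-negative correction bounded in Eq.~\eqref{main2}.
States with $\Si$ close to the Bekenstein value therefore exist, but too few of them are distinguishable to produce a comparable thermodynamic entropy, as Eq.~\eqref{ratio} shows.
\par
These results refer to the model of Section~\ref{S:cone}, which is restricted to spherical symmetry and labels each state by the mass and radius of its mean profile.
The Fock representation in dressing time is also an input.
For $\chi=0$ one has $v\propto r^2$, so its vacuum differs from the Minkowski vacuum of $\Phi$.
Using the affine parameter instead would double the entropy of a thin shell, and give $2\,\Sbh$ for a black hole formed in that way.
Moreover, the mixtures~\eqref{train} describe very slow growth from sub-Planckian radii.
One can let the slow growth start from a larger seed by adding a common first pulse, which lowers the limiting value of Eq.~\eqref{lower} by the information entropy of that pulse.
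Finally, our cones never enter the trapped region, and the analysis does not bear on the fate of the central singularity.

\end{document}
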